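\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\eps}{\epsilon}
\newcommand{\sstar}{s_{\star}}

\title{The chromatic index of random hypergraphs of growing uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic chromatic index of a hypergraph formed by $m$ independent random $k$-subsets of an $n$-element set, where $k$ may grow with $n$. Equivalently, we determine the chromatic number of a random intersection graph. For small $k$, the chromatic index is known to be asymptotic to the average degree $D = mk/n$. We show that, when $D \gg \log n$, this persists exactly as long as $k \leq (1+o(1))\log D$. Past that threshold the chromatic index is asymptotic to $D/\theta$ for an explicit $\theta < 1$. Our formula extends to small $D$ after taking a maximum with the largest degree. It holds in both the uniform and binomial models whenever $kD \to \infty$, $k = o(n)$, and $k^2 = o(n\log m)$. In the uniform model we also treat all larger $k$, outside of critical windows. The proof applies the second moment method to a single planted matching, and uses a transportation inequality to remove matchings one at a time while keeping the remaining edges independent.
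\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that each of $m$ jobs needs exclusive access to a random selection of $n$ resources. Jobs that share no resource may run in the same round. How many rounds does it take to run them all? This is the problem of \emph{edge coloring} a random hypergraph.

To make the question precise, let $H$ be the hypergraph on $[n]$ whose edges $e_1, \dots, e_m$ are independent and identically distributed subsets of $[n]$. In the \emph{uniform model}, $k$ is a positive integer and each edge is a uniformly random $k$-subset. In the \emph{binomial model}, $k \in (0,n]$ is real and each edge contains each vertex independently with probability $k/n$. In both models a vertex has expected degree
\[
    D := \frac{mk}{n}.
\]
A \emph{matching} is a collection of pairwise disjoint edges, and the \emph{chromatic index} $\chi'(H)$ is the least number of matchings into which the edges can be partitioned. It is also the chromatic number of the \emph{random intersection graph} \cite{KSS}, in which $i, j \in [m]$ are adjacent when $e_i \cap e_j \neq \emptyset$.

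The chromatic index is at least the maximum degree $\Delta$, and for small $k$ random greedy methods show that this bound is asymptotically correct. These methods depend on a typical uncolored edge having some color that is free at all of its $k$ vertices. The chance that a given color is free decays exponentially in $k$, which is an obstacle once $k$ is of order $\log D$. To our knowledge, neither the point at which the degree bound stops being correct nor the value of $\chi'(H)$ around that point has been determined.

In this paper we answer both questions. We give one formula for $\chi'(H)$ that interpolates between the degree bound for small edges and the chromatic number of an Erd\H{o}s--R\'enyi graph for large edges.

\paragraph{The first moment prediction}
For $\theta \in (0,1]$, define
\begin{equation}\label{eq:h}
    h(\theta) := 1 + \frac{(1-\theta)\log(1-\theta)}{\theta} = \sum_{j \geq 1} \frac{\theta^j}{j(j+1)},
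\end{equation}
where $h(1) = 1$. The probability that $s = \theta n/k$ random $k$-sets form a matching is roughly $\exp(-skh(\theta))$, and there are roughly $(m/s)^s = (D/\theta)^s$ ways to choose $s$ edges. This suggests that the largest fraction of the vertices that a color class can cover is
\begin{equation}\label{eq:theta}
    \theta := \max\left\{x \in (0,1] : k\,h(x) \leq \log\frac{D}{x}\right\}.
\end{equation}
The corresponding size of a color class and number of colors are
\begin{equation}\label{eq:q}
    \sstar := \frac{\theta n}{k}, \qquad q := \frac{m}{\sstar} = \frac{D}{\theta}.
\end{equation}

\paragraph{Related work}
Pippenger and Spencer \cite{PS} proved that, for fixed $k$, nearly regular $k$-uniform hypergraphs with small codegrees have chromatic index $(1+o(1))\Delta$. Nibble arguments for growing $k$ were developed for covering problems in \cite{ABKV}. The closest result to ours is due to Kurauskas and Rybarczyk \cite{KR}. They showed that, in the uniform model, a random greedy algorithm succeeds with $(1+o(1))D$ colors provided that
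\[
    k = o\left(\log\frac{D}{\log n}\right) \quad\text{and}\quad k = o\left(\log\frac{n}{\log D}\right).
\]
For the existence of a single perfect matching in a random regular hypergraph of fixed degree $D$ and uniformity $k$, a threshold at $k \approx \log D$ was found by Cooper, Frieze, Molloy, and Reed \cite{CFMR}.

Coloring in the binomial model was studied by Behrisch, Taraz, and Ueckerdt \cite{BTU} and by Rybarczyk \cite{Ryb}, who gave asymptotically optimal algorithms in ranges where the chromatic number is asymptotic to the clique number. Nikoletseas, Raptopoulos, and Spirakis \cite{NRS} considered denser instances, for which they obtained partial colorings and bounds up to constant factors. At the opposite extreme, when $n$ exceeds a large power of $m$, the binomial intersection graph is close in total variation to an Erd\H{o}s--R\'enyi graph \cite{FSS}. The chromatic number of the latter was found by Bollob\'as \cite{Bol} and \L{}uczak \cite{Luc1}.

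\subsection{Notation}

All limits are taken as $n \to \infty$, with $m$ and $k$ depending on $n$. An event holds \emph{with high probability} if its probability tends to 1. Logarithms are natural. Edges are identified by their labels, so equal subsets with different labels count as different edges. Two edges are \emph{neighbors} if they are different and intersect. We write $\deg_W(v)$ for the number of edges of a collection $W$ that contain $v$, and omit $W$ when it is all of $H$. We set $p := k/n$ and $\ell := \log q$.

\subsection{Main Results}

We distinguish two cases, according to whether the color classes are large or bounded. Our main theorem covers the first.

\begin{theorem}[Large color classes]\label{thm:main}
In either model, suppose that
\begin{equation}\label{eq:hyp}
    (k+1)D \to \infty, \qquad k = o(n), \qquad k^2 = o(n\log m).
\end{equation}
Then, for every fixed $\eps > 0$, with high probability,
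\[
    \max\{\Delta, (1-\eps)q\} \leq \chi'(H) \leq \max\{\Delta, (1+\eps)q\}.
\]
\end{theorem}

\noindent
In particular, $\chi'(H)$ equals $\Delta$ exactly once $\Delta \geq (1+\eps)q$. The first condition in \eqref{eq:hyp} holds whenever the average degree of the intersection graph diverges. The other two ensure that $\sstar \to \infty$. No further relation between $m$ and $n$ is needed.

When the degrees are concentrated, the theorem shows a phase transition at $k = \log D$.

\begin{corollary}[Phase transition]\label{cor:phase}
In either model, suppose that \eqref{eq:hyp} holds, that $D/\log n \to \infty$, and that $k/\log D \to \kappa \in [0,\infty]$. Then the following hold with high probability.
\begin{enumerate}
    \item (Degree regime) If $\kappa \leq 1$, then $\chi'(H) = (1+o(1))D$.
    \item (Intermediate regime) If $1 < \kappa < \infty$, then $h^{-1}(1/\kappa) < 1$ and
    \[
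        \chi'(H) = (1+o(1))\frac{D}{h^{-1}(1/\kappa)}.
    \]
    \item (Erd\H{o}s--R\'enyi regime) If $\kappa = \infty$, then
    \[
        \chi'(H) = (1+o(1))\frac{kD}{2\log(kD)}.
    \]
\end{enumerate}
\end{corollary}

Next we treat the larger values of $k$ in the uniform model. Write $P_s = P_s(n,k)$ for the probability that $s$ independent uniform $k$-subsets of $[n]$ form a matching, so that $P_0 = P_1 = 1$.

\begin{theorem}[Bounded color classes]\label{thm:bounded}
In the uniform model, fix an integer $s \geq 1$ and let $m \to \infty$. Suppose that $m^sP_{s+1} \to 0$ and, if $s \geq 2$, that $m^{s-1}P_s \to \infty$. Then $\chi'(H) = (1+o(1))m/s$ with high probability.
\end{theorem}

\noindent
If $m \to \infty$ and either $k = \Omega(n)$ or $k^2 = \Omega(n\log m)$, then $m^tP_{t+1} \to 0$ for some fixed $t$, by Proposition~\ref{prop:P} below. So, up to passing to subsequences, the two theorems cover the uniform model whenever $m, kD \to \infty$, except for the critical windows where $m^tP_{t+1} = \Theta(1)$ for some fixed $t \geq 1$.

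\subsection{Proof Techniques}

The lower bounds are first moment computations. The difficulty in the upper bound is that we need about $q$ disjoint matchings, each of nearly the largest possible size. Removing one such matching conditions the remaining edges in a complicated way. Nor can we show that every large set of edges contains a large matching, because this is false in general: when $\theta = 1$, the edges meeting a set of $\sstar/2$ vertices make up a constant fraction of $H$ and contain no matching of more than $\sstar/2$ edges.

We instead compare $M$ independent edges with a \emph{planted} distribution, in which $s$ randomly chosen edges are conditioned to form a matching. Removing the planted matching leaves $M-s$ edges that are exactly independent. Let $L$ be the likelihood ratio between the two distributions. By Marton's transportation inequality \cite{Mar}, passing from one to the other changes the expected number of edges that must be left uncolored by at most $(M\log \EE L^2)^{1/2}$. Although $\EE L^2$ may be very large, we show that $\log \EE L^2 = o(s^2/M)$ for $s$ almost up to the first moment threshold. Each matching of size $s$ therefore costs only $o(s)$ uncolored edges, and we may iterate.

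Pairing a second moment bound with a concentration inequality goes back to Frieze \cite{Fri}, and transferring properties from a planted model by concentration is due to Achlioptas and Coja-Oghlan \cite{AC}. What matters here is that the loss for one matching is small enough to be summed over all the color classes.

Two more steps deal with the uncolored edges. First, we run the above argument separately on independent groups of edges. This spreads the uncolored edges evenly, so that all but a $q^{-\omega(1)}$ fraction of the edges can be colored with few additional colors. Second, we absorb the last edges using local sparsity, in the spirit of \cite{SS,Luc2}. These edges may themselves need $\Delta$ colors, so we must reuse the existing palette and repair the conflicts that result.

\subsection{Open Questions}

Our results leave the following questions open.
\begin{enumerate}
    \item Our proof does not give an efficient algorithm. Can a coloring with $(1+o(1))D$ colors be found in polynomial time when $k \sim \kappa\log D$ and $0 < \kappa \leq 1$?
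    \item Does Theorem~\ref{thm:main} also hold for the list chromatic index?
    \item What is the limit of $\chi'(H)/m$ in the critical windows excluded from Theorem~\ref{thm:bounded}?
\end{enumerate}

\section{Preliminaries}

\subsection{The Parameters}

The series in \eqref{eq:h} shows that $h$ is continuous and increasing, that $h(x)/x$ is increasing, and that $x/2 \leq h(x) \leq x$. In particular, $\theta$ in \eqref{eq:theta} is well-defined.

\begin{proposition}\label{prop:param}
The parameters satisfy the following properties:
\begin{enumerate}
    \item $kh(\theta) \leq \ell$, $D \leq q$, and $kD \leq 2q\ell$.
    \item If $\theta < 1$, then $kh(\theta) = \ell$, and so $k \geq \ell$.
    \item If \eqref{eq:hyp} holds, then $q \to \infty$ and $\sstar \to \infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two parts follow from the definitions, together with $kD = qk\theta \leq 2qkh(\theta)$.

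Assume \eqref{eq:hyp}. Since $(k+1)D \leq 2q\ell + q$, we have $q \to \infty$. Since $(k+1)D = m(k^2/n + k/n) = o(m(1+\log m))$, we have $m \to \infty$. When $\theta = 1$ we have $\sstar = n/k$, which diverges. When $\theta < 1$ we have
\[
    \log m - \log\sstar = \ell \leq k\theta = \sstar\frac{k^2}{n} = o(\sstar\log m),
\]
which is impossible along any subsequence where $\sstar$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}, given Theorem~\ref{thm:main}]
By the Chernoff bound, $\Delta = (1+o(1))D$ with high probability, so $\chi'(H) = (1+o(1))q$. Suppose $\kappa < \infty$. Whenever $\theta < 1$ we have $k\theta \geq \ell \geq \log D$, so $\theta$ is bounded away from zero. Then $\log(D/\theta) \sim \log D$, and \eqref{eq:theta} gives $h(\theta) \to \min\{1, 1/\kappa\}$. If $\kappa = \infty$, then $k\theta/2 \leq \log D + \log(1/\theta)$ forces $\theta \to 0$. Hence $\log q = kh(\theta) \sim kD/(2q)$, which gives the third part.
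\end{proof}

\subsection{Matching Probabilities}

We will use the following estimates on $P_s$. Their proof is in Appendix~\ref{app:P}.

\begin{proposition}\label{prop:P}
Let $k \geq 1$ and $s \geq 2$ be integers with $sk \leq n$, and define $R_s := P_s^{-1/(s-1)} \geq 1$.
\begin{enumerate}
    \item $-\log P_s \geq (s-1)k\,h((s-1)k/n)$.
    \item If $(s+1)k \leq n$, then $-\log P_s \leq (s+1)k\,h((s+1)k/n)$.
    \item $R_s \leq e^{2k}$.
    \item $1/P_j \leq R_s^{\,j(j-1)/s}$ for all $0 \leq j \leq s$.
\end{enumerate}
\end{proposition}

\subsection{Concentration and Change of Measure}

Besides the usual Chernoff bounds, we use the following form: a binomial random variable $X$ satisfies $\PP[X \geq x] \leq 2^{-x}$ whenever $x \geq 6\,\EE X$.

The next statement is a consequence of Marton's inequality \cite{Mar}. We include the short dual proof, as in \cite{BG}.

\begin{lemma}\label{lem:transport}
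Let $\PP$ be a product measure on a product of $M$ finite sets, and let $\QQ$ be a probability measure with density $L$ with respect to $\PP$. Suppose that $F$ changes by at most 1 when one coordinate is changed. Then
\[
    \EE_{\PP}F - \EE_{\QQ}F \leq \sqrt{\frac{M}{2}\log\EE_{\PP}L^2}.
\]
\end{lemma}
\begin{proof}
Let $G := \EE_{\PP}F - F$. The bounded differences estimate \cite{McD} states that $\EE_{\PP}e^{\lambda G} \leq e^{\lambda^2M/8}$ for all $\lambda > 0$. By Jensen's inequality,
\[
    \lambda\,\EE_{\QQ}G - \EE_{\QQ}\log L \leq \log\EE_{\QQ}\frac{e^{\lambda G}}{L} \leq \log \EE_{\PP}e^{\lambda G} \leq \frac{\lambda^2M}{8}.
\]
Also $\EE_{\QQ}\log L \leq \log\EE_{\QQ}L = \log\EE_{\PP}L^2$. The result follows by optimizing over $\lambda$.
\end{proof}

\section{Lower Bounds and First Moment Method}

The bound $\chi'(H) \geq \Delta$ always holds, so the following gives the lower bound in Theorem~\ref{thm:main}.

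\begin{lemma}
In either model, assume \eqref{eq:hyp} and fix $\eps \in (0,1)$. Then $\chi'(H) \geq (1-2\eps)q$ with high probability.
\end{lemma}
\begin{proof}
We may treat the cases $\theta = 1$ and $\theta < 1$ separately. If $\theta = 1$, then $q = D$. The degree of a fixed vertex is binomial with mean $D \to \infty$, so $\Delta \geq (1-\eps)q$ with high probability.

Suppose $\theta < 1$, so that $kh(\theta) = \ell$ and $k \to \infty$. Let $k' := \lceil(1-\eps/4)k\rceil \leq k$. With high probability, $(1-o(1))m$ edges have size at least $k'$. Replace each of these by a uniformly random subset of size $k'$, and discard the others. This does not increase the chromatic index. Conditional on which edges are kept, the resulting sets are independent uniform $k'$-sets.

Let $t := \lceil(1+\eps)\sstar k/k'\rceil + 1$. If $tk' > n$, then no $t$ of these sets form a matching. Otherwise $(t-1)k'/n \geq (1+\eps)\theta$, and Part~1 of Proposition~\ref{prop:P} gives
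\[
    -\log P_t(n,k') \geq (t-1)(1-\eps/4)(1+\eps)kh(\theta) \geq (t-1)(1+\eps/2)\ell.
\]
Since $t \geq \sstar \to \infty$, the expected number of matchings of size $t$ is at most
\[
    \binom{m}{t}P_t(n,k') \leq (eq)^tq^{-(t-1)(1+\eps/2)} = eq\,(eq^{-\eps/2})^{t-1} = o(1).
\]
So, with high probability, $\chi'(H) \geq (1-o(1))m/t \geq (1-2\eps)q$.
\end{proof}

The lower bound in Theorem~\ref{thm:bounded} is simpler. A given edge lies in a matching of size $s+1$ with probability at most $m^sP_{s+1} = o(1)$. So, with high probability, $(1-o(1))m$ edges lie in no such matching, and each color class contains at most $s$ of them.

\section{Upper Bounds and Second Moment Method}

\subsection{Planting a Single Matching}

In this subsection and the next we work in the uniform model, and all statements are non-asymptotic. Fix integers $k \geq 1$ and $s \geq 2$ with $sk \leq n$, and define
\[
    \beta(\rho) := \frac{22R_s}{\rho} + \rho^{-1/5}.
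\]

For $M \geq s$, let $\PP_M$ be the law of $M$ independent uniform $k$-sets. Let $\QQ_M$ be the law obtained by choosing a uniformly random $s$-subset $S \subseteq [M]$ and then sampling from $\PP_M$ conditioned on $(e_i)_{i \in S}$ being a matching. The density of $\QQ_M$ with respect to $\PP_M$ is
\[
    L = \frac{\#\{\text{matchings of size } s\}}{\binom{M}{s}P_s}.
\]

\begin{lemma}[Second moment bound]\label{lem:second}
There is an absolute constant $\rho_0$ such that, if $\rho := M/s \geq \max\{\rho_0, 22R_s\}$, then
\[
    \log\EE_{\PP_M}L^2 \leq \frac{s^2}{M}\,\beta(\rho).
\]
\end{lemma}
\begin{proof}
Suppose that two $s$-sets $S, S' \subseteq [M]$ share $j$ elements, and condition on the $j$ shared edges. If these form a matching, then the edges of $S$ and those of $S'$ form matchings independently. By symmetry, each does so with probability $P_s/P_j$. Thus both are matchings with probability $P_s^2/P_j$, and
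\[
    \EE_{\PP_M}L^2 = \EE\frac{1}{P_J},
\]
where $J$ is the size of the intersection of two independent uniform $s$-subsets of $[M]$. Any $j$ given elements lie in such a subset with probability at most $\rho^{-j}$, so
\begin{equation}\label{eq:J}
    \PP[J = j] \leq \EE\binom{J}{j} \leq \binom{s}{j}\rho^{-j}.
\end{equation}
Set $\eta := \rho^{-1/4}$. We divide the values of $J$ into two ranges, using Part~4 of Proposition~\ref{prop:P} in each.

First, suppose $j \leq \eta s$ or $j \leq 1$. Then $1/P_j \leq z^j$ for $z := \rho^{\eta}$. For large $\rho_0$ we have $z - 1 \leq 2\eta\log\rho$. By \eqref{eq:J}, these values contribute at most
\[
    \EE z^J = \sum_{i \geq 0}(z-1)^i\,\EE\binom{J}{i} \leq \left(1 + \frac{z-1}{\rho}\right)^s \leq \exp\left(\frac{s}{\rho}\cdot 2\eta\log\rho\right).
\]

Second, suppose $j > \eta s$ and $j \geq 2$. We have $\binom{s}{j} \leq s\binom{s-1}{j-1} \leq s(2es/j)^{j-1}$, so
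\[
    \frac{\PP[J=j]}{P_j} \leq \frac{s}{\rho}\left(\frac{2es}{j}\cdot\frac{R_s^{\,j/s}}{\rho}\right)^{j-1}.
\]
If $j \geq s/2$, the quantity in parentheses is at most $4eR_s/\rho$. If $\eta s < j < s/2$, it is at most $2e\eta^{-1}\rho^{-1/2} = 2e\eta$. In both cases it is at most $4e\gamma$, where $\gamma := \max\{R_s/\rho, \eta\} \leq 1/22$. Summing the geometric series, these values contribute at most $22\gamma s/\rho$.

Finally, $\log(e^x + y) \leq x + y$ for $x, y \geq 0$. Therefore, for large $\rho_0$,
\[
    \log\EE\frac{1}{P_J} \leq \frac{s}{\rho}\left(2\eta\log\rho + 22\eta + \frac{22R_s}{\rho}\right) \leq \frac{s}{\rho}\,\beta(\rho). \qedhere
\]
\end{proof}

\subsection{Removing Matchings One at a Time}

For a collection of edges, let $F_t$ be the least number of edges whose removal leaves a union of $t$ matchings. Define $u(M,t) := \EE_{\PP_M}F_t$.

\begin{lemma}[Approximate decomposition]\label{lem:peel}
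Let $\rho \geq \max\{\rho_0, 22R_s\}$. Then, for every integer $M \geq 0$,
\[
    u(M, \lfloor M/s\rfloor) \leq \rho s + M\sqrt{\beta(\rho)}.
\]
\end{lemma}
\begin{proof}
We use induction on $M$. The claim is trivial if $M < \rho s$. Suppose $M \geq \rho s$, and let $t := \lfloor M/s\rfloor$.

Under $\QQ_M$, conditional on the planted set $S$, the edges outside $S$ have law $\PP_{M-s}$. Using one color for the planted matching gives
\[
    \EE_{\QQ_M}F_t \leq u(M-s, t-1).
\]
Changing one edge changes $F_t$ by at most 1, since that edge may be removed. As $\beta$ is decreasing, Lemmas~\ref{lem:transport} and~\ref{lem:second} give
\[
    u(M,t) \leq \EE_{\QQ_M}F_t + \sqrt{\frac{M}{2}\cdot\frac{s^2}{M}\,\beta(M/s)} \leq u(M-s, t-1) + s\sqrt{\beta(\rho)}.
\]
Since $t - 1 = \lfloor(M-s)/s\rfloor$, this completes the induction.
\end{proof}

This already gives the upper bound in Theorem~\ref{thm:bounded}. For $s = 1$ there is nothing to prove. For $s \geq 2$, the hypothesis says that $R_s = o(m)$. Taking $\rho := \sqrt{mR_s}$, we find $u(m, \lfloor m/s\rfloor) = o(m)$. By Markov's inequality, with high probability only $o(m)$ edges are left over, and we give each of them its own color.

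\subsection{Coloring Almost All Edges}

From here on we work in either model and assume \eqref{eq:hyp}. We fix $\eps \in (0, 1/20)$ and take $n$ sufficiently large. Implicit constants may depend on $\eps$.

\begin{proposition}\label{prop:partial}
There is a function $w$ from subsets of $[n]$ to $[0,1]$, with $m\,\EE w(e_1) \leq (1+4\eps)q$, for which the following holds. For each $m' \leq m$, there is a randomized rule that properly colors some of $e_1, \dots, e_{m'}$ such that:
\begin{enumerate}
    \item The number of colors used is at most $\sum_{i \leq m'}w(e_i)$.
    \item For each vertex $v$, the expected number of uncolored edges containing $v$ is at most $D\ell^{-20}$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to obtain Part~1 and to bound the expected total size of the uncolored edges by $km\ell^{-20}$. Indeed, we may apply an independent uniformly random permutation of $[n]$ before running the rule. This preserves the law of the edges and makes the expectation in Part~2 the same for all $v$. The functions $w$ below depend only on the size of an edge, so Part~1 is unaffected.

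\emph{Case 1: the uniform model, or the binomial model with $k \geq \sqrt{\ell}$.}
Let
\[
    k' := \lfloor(1+\eps)k\rfloor, \qquad s := \lfloor(1-3\eps)\sstar\rfloor - 1, \qquad w \equiv 1/s.
\]
Since $\sstar \to \infty$, we have $m/s \leq (1+4\eps)q$.

Leave uncolored all edges of size greater than $k'$. There are none in the uniform model. In the binomial model, their expected total size is at most
\[
    km\,\PP[\Bin(n-1,p) \geq k'] \leq km\,e^{-\Omega(\sqrt{\ell})}.
\]
Enlarge each other edge to a uniformly random superset of size $k'$. Conditional on which edges are enlarged, we obtain independent uniform $k'$-sets. A proper coloring of these is also proper for the original edges.

We have $(s+1)k'/n \leq (1-2\eps)\theta$. So Part~2 of Proposition~\ref{prop:P} gives
\[
    -\log P_s(n,k') \leq (s+1)(1+\eps)(1-2\eps)kh(\theta) \leq (s+1)(1-\eps)\ell.
\]
Thus $R_s \leq q^{1-\eps/2}$ for sets of size $k'$. Apply Lemma~\ref{lem:peel} with $\rho := q^{1-\eps/4}$, for which $\beta(\rho) = q^{-\Omega(1)}$ and $\rho s \leq mq^{-\eps/4}$. This uses at most $m'/s$ colors, and the edges it leaves uncolored have expected total size at most $km\,q^{-\Omega(1)}$.

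\emph{Case 2: the binomial model with $k < \sqrt{\ell}$.}
By Proposition~\ref{prop:param}, $\theta = 1$, so $q = D$ and $km = nq$. Let $w(\emptyset) := 0$, and otherwise let $w(e) := 1/\lfloor n/|e|\rfloor$. For $x \geq 1$ we have $1/\lfloor x\rfloor \leq x^{-1} + 2x^{-2}$. Since $\EE|e_1|^2 \leq k(k+1)$, it follows that
\[
    m\,\EE w(e_1) \leq D\left(1 + \frac{2(k+1)}{n}\right) = (1+o(1))q.
\]

Leave uncolored the empty edges and the edges of size greater than $\ell/4$. Their expected total size is at most $km\,\PP[\Bin(n-1,p) \geq \ell/5] \leq km\,2^{-\ell/5}$.

Now condition on the sizes of all edges. For each $1 \leq j \leq \min\{\ell/4, n\}$, we color the edges of size $j$ with their own palette, taking $s := \lfloor n/j\rfloor$. If $s = 1$, each such edge gets its own color. Otherwise, Part~3 of Proposition~\ref{prop:P} gives $R_s \leq e^{2j} \leq \sqrt{q}$, and we apply Lemma~\ref{lem:peel} with $\rho := q^{3/4}$. This satisfies Part~1. Summing over $j$, the edges it leaves uncolored have expected total size at most
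\[
    \ell\rho n + km\,q^{-\Omega(1)} = km\,q^{-\Omega(1)}. \qedhere
\]
\end{proof}

We next use independence to make the number of uncolored edges much smaller.

\begin{proposition}\label{prop:few}
With high probability, there is a set $U$ of at most $mq^{-600}$ edges such that $\chi'(H - U) \leq (1+7\eps)q$.
\end{proposition}
\begin{proof}
Let $K := \lceil\ell^5\rceil$, and divide the labels $[m]$ into $K$ groups of size at most $2m/K$. This is possible because $m \geq q \geq K$. Apply Proposition~\ref{prop:partial} to each group, with disjoint palettes and independent randomness. The number of colors used is at most $\sum_{i \leq m}w(e_i)$. The variance of this sum is at most its mean, so it is at most $(1+5\eps)q$ with high probability.

Let $U$ be the set of uncolored edges that have at least $\eps q$ uncolored neighbors. The other uncolored edges can be colored greedily with $\lceil\eps q\rceil$ new colors. By Markov's inequality, it remains to show that $\PP[e_i \in U] \leq q^{-\omega(1)}$, uniformly in $i$.

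Let $\bar{k} := 6k + \ell^2$. We have $\PP[|e_i| > \bar{k}] \leq 2^{-\ell^2}$, and $\bar{k}D \leq 2q\ell^2$ by Proposition~\ref{prop:param}. Condition on $e_i$, and assume $|e_i| \leq \bar{k}$. Let $Y_j$ be the number of neighbors of $e_i$ in group $j$, and let $X_j \leq Y_j$ be the number of these that are uncolored. The pairs $(X_j, Y_j)$ are conditionally independent for different $j$.

Each $Y_j$ is binomial with mean at most $2\bar{k}D/K \leq a$, where $a := 4q/\ell^3$. Since $a \to \infty$,
\begin{equation}\label{eq:Y}
    \EE e^{3Y_j/a} \leq \exp\left(a(e^{3/a}-1)\right) \leq e^4.
\end{equation}
If group $j$ does not contain $i$, then its edges and its coloring are independent of $e_i$. Hence $\EE X_j \leq \bar{k}D\ell^{-20} \leq a\ell^{-14}$. Using $e^x \leq 1 + xe^x$, the Cauchy--Schwarz inequality, and \eqref{eq:Y}, we find
\[
    \EE e^{X_j/a} \leq 1 + \EE\left[\frac{X_j}{a}e^{Y_j/a}\right] \leq 1 + \left(\EE\frac{X_j}{a}\right)^{1/2}\left(\EE\left[\frac{Y_j}{a}e^{2Y_j/a}\right]\right)^{1/2} \leq 1 + e^2\ell^{-7}.
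\]
For the group that contains $i$, we use only $\EE e^{X_j/a} \leq e^4$. Altogether,
\[
    \PP\bigg[\sum_{j}X_j \geq \eps q\bigg] \leq e^4(1 + e^2\ell^{-7})^Ke^{-\eps q/a} = O\big(e^{-\eps\ell^3/4}\big).
\]
Both this and $2^{-\ell^2}$ are $q^{-\omega(1)}$, as required.
\end{proof}

\section{Completing the Coloring}

\subsection{Sparsity of Small Sets of Edges}

Define the \emph{excess} of a set $W$ of edges by
\[
    \exc(W) := \sum_{v \,:\, \deg_W(v) \geq 1}(\deg_W(v) - 1) = \sum_{e \in W}\sum_{v \in e}\left(1 - \frac{1}{\deg_W(v)}\right).
\]
Call $W$ \emph{small} if $|W| \leq mq^{-120}$. Write $N(e)$ for the number of neighbors of $e$ in $H$. We prove the following in Appendix~\ref{app:sparse}.

\begin{proposition}[Local sparsity]\label{prop:sparse}
With high probability, $H$ has the following two properties:
\begin{enumerate}
    \item Every small set $W$ of edges has $\exc(W) \leq \frac{41}{40}|W|$.
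    \item Both $\sum_v\deg(v)(\deg(v)-1)$ and $\sum_eN(e)^2$ are at most $mq^5$.
\end{enumerate}
\end{proposition}

The first property makes small sets easy to color.

\begin{lemma}\label{lem:lists}
Suppose that Part~1 of Proposition~\ref{prop:sparse} holds. Let $W$ be a small set of edges with maximum degree at most $d$. Then $W$ can be properly colored from any lists of $\max\{d,3\}$ colors assigned to its edges.
\end{lemma}
\begin{proof}
By averaging, every nonempty $W' \subseteq W$ contains an edge $e$ with
\[
    \sum_{v \in e}\left(1 - \frac{1}{\deg_{W'}(v)}\right) \leq \frac{41}{40} < \frac{1}{2} + \frac{2}{3}.
\]
So either $e$ shares at most one vertex with the rest of $W'$, or it shares exactly two, both of degree 2 in $W'$. Thus $e$ has at most $\max\{d-1, 2\}$ neighbors in $W'$. We remove such edges one at a time and color greedily in the reverse order.
\end{proof}

\subsection{Recoloring}

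The last step is deterministic.

\begin{lemma}\label{lem:complete}
Suppose that $q$ is sufficiently large and that $H$ has the two properties in Proposition~\ref{prop:sparse}. If $U$ is a set of at most $mq^{-600}$ edges, then
\[
    \chi'(H) \leq \max\{\Delta,\ \chi'(H-U) + 7\}.
\]
\end{lemma}
\begin{proof}
We may assume that $U$ is nonempty. We work in the incidence graph of $H$. Its \emph{nodes} are the vertices and edges of $H$, and its \emph{links} join each edge to the vertices it contains.

\emph{Step 1: a closure of $U$.}
Start with the set of nodes $S := U$. Suppose that some node $z \notin S$ has three paths of length at most 4 to $S$ whose first links are distinct. Then add $z$ to $S$ and record these paths. Repeat for as long as this is possible.

We claim that fewer than $2|U|$ nodes are added. Suppose not, and let $\Gamma$ be the union of the paths recorded for the first $t := 2|U|$ added nodes. Let $W$ be the set of edges of $H$ that are nodes of $\Gamma$. Each path contains at most three of these, so $|W| \leq 9t$ and $W$ is small.

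In $\Gamma$, each of the $t$ added nodes has degree at least 3, and each node from $U$ has degree at least 1. Every other node is interior to a path, and so has degree at least 2. Therefore
\[
    \sum_{z \in \Gamma}(\deg_{\Gamma}(z) - 2) \geq t - |U| = \frac{t}{2}.
\]
The left-hand side is twice the number of links of $\Gamma$ minus twice its number of nodes. Counting links at the nodes that are vertices of $H$, it equals
\[
    2\sum_{v \in \Gamma \cap [n]}(\deg_{\Gamma}(v) - 1) - 2|W| \leq 2\,\exc(W) - 2|W| \leq \frac{|W|}{20} \leq \frac{9t}{20}.
\]
This is a contradiction. So the final set $S$ has $|S| \leq 3|U|$, and it has the following property:
\begin{equation}\label{eq:closed}
    \text{at any node outside $S$, at most two links begin a path of length at most 4 to $S$.}
\end{equation}

\emph{Step 2: coloring the core.}
Let $C$ be the set of edges that belong to $S$ or contain a vertex of $S$, so that $U \subseteq C$. By the Cauchy--Schwarz inequality and Part~2 of Proposition~\ref{prop:sparse},
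\[
    |C| \leq |S| + \sum_{v \in S \cap [n]}\max\{\deg(v) - 1, 0\} \leq |S| + \sqrt{|S|\,mq^5} \leq mq^{-297}.
\]
In the same way, the number of edges with a neighbor in $C$ is at most $\sqrt{|C|\,mq^5} \leq mq^{-146}$.

Let $Q := \chi'(H-U)$. Color the edges outside $C$ properly with the colors $1, \dots, Q$. Separately, use Lemma~\ref{lem:lists} to color $C$ properly with the colors $1, \dots, \max\{\Delta, Q+7\}$. Let $B$ be the set of edges outside $C$ that have a neighbor in $C$ of the same color. Then $B$ is small, and every conflict involves an edge of $B$.

\emph{Step 3: repairing the conflicts.}
If $f \in B$, then neither $f$ nor any of its vertices lies in $S$. Moreover, every $g \in C$ either lies in $S$ or is linked to a vertex of $S$. We use these facts with \eqref{eq:closed} to prove two claims.

First, each $f \in B$ has at most four neighbors in $C$. If a vertex $x \in f$ lies in an edge $g \in C$, then $f, x, g$ extends to a path of length at most 3 to $S$. So $f$ has at most two such vertices $x$. Applying \eqref{eq:closed} at $x$, each of them lies in at most two edges of $C$.

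Second, $B$ has maximum degree at most 2. Fix a vertex $y \notin S$. For each $f \in B$ that contains $y$, choose a neighbor $g \in C$ of the same color as $f$. If $y \in g$, assign to $f$ the link $yg$, which begins a path of length at most 2 to $S$. Otherwise, choose $x \in f \cap g$ and assign to $f$ the link $yf$. In this case $y, f, x, g$ extends to a path of length at most 4 to $S$. The edges of $B$ that contain $y$ have different colors and lie outside $C$, so they are assigned different links. By \eqref{eq:closed}, there are at most two of them.

Now recolor $B$ with the colors $Q+1, \dots, Q+7$, which so far appear only on $C$. By the first claim, each edge of $B$ has at least three of these colors available. By the second claim and Lemma~\ref{lem:lists}, $B$ can be properly colored from these lists. The result is a proper coloring of $H$.
\end{proof}

Combining Propositions~\ref{prop:few} and~\ref{prop:sparse} with Lemma~\ref{lem:complete}, we find that with high probability
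\[
    \chi'(H) \leq \max\{\Delta,\ (1+7\eps)q + 7\}.
\]
Since $q \to \infty$ and $\eps$ may be taken arbitrarily small, this completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Matching Probabilities: Proof of Proposition~\ref{prop:P}}\label{app:P}

Revealing the sets one at a time gives $-\log P_j = \sum_{i=1}^{j-1}g(i)$ for $j \leq s$, where
\[
    g(i) := -\log\frac{\binom{n-ik}{k}}{\binom{n}{k}} = -\sum_{r=0}^{k-1}\log\left(1 - \frac{ik}{n-r}\right).
\]
Let $G(x) := -k\log(1 - xk/n)$. This function is nonnegative and increasing, and
\[
    \int_0^xG(y)\,dy = xk\,h(xk/n) \qquad \text{for } 0 < x \leq n/k.
\]
If $(i+1)k \leq n$ and $0 \leq r < k$, then $ik/n \leq ik/(n-r) \leq (i+1)k/n$. Hence $G(i) \leq g(i) \leq G(i+1)$. Parts~1 and~2 follow by comparing sums with integrals.

For Part~3, we have
\[
    P_s \geq \prod_{r=0}^{sk-1}\left(1 - \frac{r}{n}\right) \geq \exp\left(\int_0^{sk}\log\left(1 - \frac{y}{n}\right)dy\right) = e^{-sk\,h(sk/n)} \geq e^{-sk}.
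\]
Thus $R_s \leq e^{sk/(s-1)} \leq e^{2k}$.

For Part~4, the cases $j \leq 1$ are trivial. The last expression for $g$ is convex in $i$ and vanishes at zero, so $g(i)/i$ is nondecreasing. For $j \geq 2$, the quantity $-\log P_j/\binom{j}{2}$ is the average of $g(i)/i$ over $1 \leq i < j$ with weights proportional to $i$. It is therefore nondecreasing in $j$, and
\[
    -\log P_j \leq \frac{j(j-1)}{s(s-1)}(-\log P_s) = \frac{j(j-1)}{s}\log R_s.
\]

\section{Local Sparsity: Proof of Proposition~\ref{prop:sparse}}\label{app:sparse}

By Proposition~\ref{prop:param}, both $D$ and $kD$ are at most $q^2$. In both models, $\PP[A \subseteq e_i] \leq p^{|A|}$ for every $A \subseteq [n]$.

For Part~1, fix a set $W$ of $t$ labels, where $1 \leq t \leq mq^{-120}$. Let $z := m/(tq^2) \geq 1$. We have
\[
    z^{\exc(W)} \leq \prod_{v \in [n]}\Bigg(1 + \sum_{\substack{T \subseteq W \\ |T| \geq 2}}z^{|T|-1}\prod_{i \in T}\mathbf{1}\{v \in e_i\}\Bigg).
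\]
When we expand the product, each term involves indicators of distinct incidences, and a product of $r$ such indicators has expectation at most $p^r$. Since $ztp = D/q^2 \leq 1$,
\[
    \EE z^{\exc(W)} \leq \Bigg(1 + \sum_{j \geq 2}\binom{t}{j}p^jz^{j-1}\Bigg)^n \leq \exp(nzt^2p^2) = \exp\left(\frac{tkD}{q^2}\right) \leq e^t.
\]
By Markov's inequality and a union bound, the probability that some set of $t$ edges has excess greater than $\frac{41}{40}t$ is at most
\[
    \left(\frac{em}{t}\right)^te^tz^{-41t/40} = \left(e^2q^{41/20}\left(\frac{t}{m}\right)^{1/40}\right)^t \leq \left(e^2q^{-19/20}\right)^t.
\]
The sum of these bounds over $t \geq 1$ tends to zero.

For Part~2, the first sum has expectation at most $nm^2p^2 = mkD \leq mq^2$. Conditional on $e$, the variable $N(e)$ is binomial with mean at most $|e|D$. Since $\EE|e|^2 \leq k^2 + k$, the second sum has expectation at most
\[
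    m\left((k^2+k)D^2 + kD\right) \leq 3mq^4.
\]
Both claims follow from Markov's inequality, because $q \to \infty$.

\end{document}
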